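\documentclass[oneside]{amsart}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Almost hyperbolic metrics]{A short proof of filling minimality and
boundary rigidity of almost hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
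Burago and Ivanov proved that a compact region with an almost hyperbolic
metric is a strict minimal filling and is boundary rigid. We give a short
proof of their theorem, for metrics $C^3$-close to the hyperbolic one.
After one term is added to their barycenter equation, the required bound
on the Jacobian follows from a computation of the trace of an $n\times n$ matrix.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Traces vs.\ determinants: a preliminary discussion}

Let us first describe informally the obstacle that any proof of this kind
meets. Suppose we wish to show that a Riemannian $n$-manifold $N$ has at
least the volume of another one, $D$. It is enough to map a part of $N$ onto
$D$ with Jacobian at most~1. In the barycenter method of Besson, Courtois
and Gallot \cite{BCG}, such a map comes from an equation. To every $y\in N$
one attaches a vector field $W_y$ on the target, and one sends $y$ to the
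zero of this field. The derivative of the resulting map is $A^{-1}E$, where
$A$ and $-E$ are the derivatives of $W_y(x)$ in $x$ and in~$y$. So one needs
$$
 |\det E|\le\det A .
$$

Traces are easier to control than determinants. For the field used by
Burago and Ivanov \cite{BI13} there is a number $m$ such that the singular
values of $E$ add up to at most $nm$, while the trace of $A$ equals~$nm$.
The inequality of arithmetic and geometric means gives $|\det E|\le m^n$.
For $A$, however, this inequality points the wrong way. In hyperbolic space
this does no harm, because $A$ is a scalar operator. After a perturbation of
size $\ep$, the operator $A$ acquires a trace-free part of size $\ep h$,
where $h$ measures how far $y$ is from looking like the point $x$.
Then $\det A$ may fall short of $m^n$ by about~$\ep^2h^2$.

In \cite{BI13} this loss is recovered afterwards, by composing the map with
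a contraction whose ratio depends on~$h$. One then has to differentiate $h$,
and to pay for its derivative with a stability version of the inequality
for~$E$. The point of this paper is that the loss can be prevented.
We add to $W_y$ a term which makes the trace of $A$ exceed $nm$ by exactly
$\ep h^2$ and keeps the trace-free part of size~$\ep h$. The determinant
now gains about $\ep h^2$ and loses about $\ep^2h^2$, and for small $\ep$
there is nothing left to repair.

\subsection{Boundary rigidity and minimal fillings}

All metrics in this paper are smooth, and $n\ge2$. We write $d_X$ for the
length metric of a Riemannian manifold~$X$. A \emph{region} is a connected
$n$-dimensional submanifold with smooth boundary. This boundary need not be
convex or connected.

\begin{definition}
A compact connected Riemannian manifold $X$ with boundary is
\emph{boundary rigid} if the following holds. Whenever $N$ is another such
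manifold with $\pd N=\pd X$ and $d_N=d_X$ on $\pd X\times\pd X$, the identity
map of the boundary extends to an isometry from $N$ to~$X$.
\end{definition}

Some hypothesis is needed for rigidity, since boundary distances cannot see
a part of $X$ that shortest paths between boundary points avoid. The usual
one is that $X$ be \emph{simple}: it has strictly convex boundary, no
conjugate points, and exactly one geodesic between any two points.

\begin{conj}[Michel \cite{Michel}]
Simplicity implies boundary rigidity.
\end{conj}

For surfaces this is a theorem of Pestov and Uhlmann \cite{PU}. In higher
dimensions, Stefanov, Uhlmann and Vasy \cite{SUV} proved it by microlocal
methods under a convex foliation condition, which holds for simple manifolds
of nonpositive curvature. The first result that we reprove is the following.

\begin{theorem}[Burago--Ivanov \cite{BI13}]\label{t:rigid}
Let $g_0$ be the metric of $\HH^n$ and $D\subset\HH^n$ a compact region.
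Then $(D,g)$ is boundary rigid for all metrics $g$ in some
$C^3$-neighborhood of $g_0|_D$.
\end{theorem}

As in \cite{BI13}, it is derived from a volume comparison of the type
introduced by Gromov \cite{Gromov}.

\begin{definition}\label{d:filling}
A compact Riemannian manifold $X$ with boundary is a \emph{minimal filling}
if $\vol N\ge\vol X$ for all compact Riemannian manifolds $N$ such that
$\pd N=\pd X$ and $d_N\ge d_X$ on $\pd X\times\pd X$. It is a
\emph{strict minimal filling} if, moreover, $\vol N=\vol X$ occurs only when
the identity map of the boundary extends to an isometry from $N$ to~$X$.
\end{definition}

No restriction is placed on the topology of $N$. In particular, it may be
non-orientable.

\begin{conj}[Burago--Ivanov \cite{BI10,BI13}]
Simplicity implies strict filling minimality.
\end{conj}

Much less is known here, and the methods of \cite{PU} and \cite{SUV} require
equal boundary distances. Burago and Ivanov treated almost Euclidean regions,
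with orientable competitors, in \cite{BI10}, and almost hyperbolic ones in
\cite{BI13}; see \cite{I10} for an outline of both proofs. Ruan \cite{Ruan}
carried the scheme of \cite{BI13}, including the contraction, over to the
other symmetric spaces of negative curvature. Recently Hershko, Soldevilla
Estrada and Song \cite{HSS} treated thin neighborhoods of submanifolds in
simple manifolds, again with orientable competitors. They keep the
infinite-dimensional setting of \cite{BI13} and use a slicing argument for
currents in place of the projection.

Our main goal is a new proof of the next theorem.

\begin{theorem}[Burago--Ivanov \cite{BI13}]\label{t:filling}
Let $D\subset\HH^n$ be a compact region. Then $(D,g)$ is a strict minimal
filling for all metrics $g$ in some $C^3$-neighborhood of $g_0|_D$.
\end{theorem}

\begin{remark}
In \cite{BI13} the theorems are proved for $C^r$-neighborhoods with an
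unspecified $r$, and it is remarked that $r=3$ suffices. Below, derivatives
of $g$ have to be counted only in Section~\ref{s:general}.
\end{remark}

\subsection{Plan of the proof}

Let $N$ be as in Definition \ref{d:filling}, with $X=(D,g)$. There are three steps.

(i) Extend $g$ to the whole of $\HH^n$, take its Busemann functions $b_s$,
and extend their restrictions to $\pd D$ to 1-Lipschitz functions $f_s$ on~$N$.

(ii) For $y\in N$, average the gradients of the functions $b_s$ with the weights
\begin{equation}\label{e:intro}
 e^{n(b_s-f_s(y))}-1+\ep\, b_s\,(b_s-f_s(y))^2
\end{equation}
to get a vector field $W_y$. Show that it has at most one zero $P(y)$ in $D$,
and that every interior point of $D$ is such a zero.

(iii) Show that the Jacobian of $P$ is at most 1, with equality only where
$f_s=b_s\circ P$ for all~$s$.

Much of this is taken from \cite{BI13}, which in turn builds on \cite{BCG}:
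step (i), the averaging measures, the exponential weight, the use of
Liouville's theorem, the factorization $dP=A^{-1}E$, and the idea of
outweighing a second order error in the determinant by a quadratic gain.
The new ingredient is the last term of \eqref{e:intro}. It makes the stability
estimate and the contraction unnecessary. We also read the trace of $A$ directly
off Liouville's theorem, which removes the Riemannian structure on $L^\infty$
and the computations of mean curvature and first variation. Finally, we solve
the equation $W_y(x)=0$ only for $x$ in $D$, so that a degree argument replaces
the construction of a retraction in a function space.

The proof of Theorem \ref{t:filling} uses only textbook facts. To deduce
Theorem \ref{t:rigid} from it we quote, as \cite{BI13} does, Croke's result that
boundary distances determine the volume.

\medskip
\noindent{\it Note on notation}.
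For a tangent vector $v$, the operator $\xi\mapsto\la v,\xi\ra v$ is denoted by
$v\otimes v$. For a vector field $V$, the operator $\xi\mapsto\nabla_\xi V$ is
denoted by $\nabla V$, so that $\trace\nabla V=\dv V$. The letters $c$ and $C$
stand for various positive constants that depend only on $n$ and on the radius
$R$ fixed below.

\section{Proof of the theorems}\label{s:theorems}

Here we reduce both theorems to Proposition \ref{p:main}, whose proof takes up
Sections \ref{s:general}--\ref{s:jacobian}.

Choose a closed ball $B\subset\HH^n$, with center $o$ and radius $R$, whose
interior contains~$D$. Extend $g$ to a metric on $\HH^n$ that equals $g_0$
outside a compact subset of $\inter B$. We do this by applying Seeley's
extension operator \cite{Seeley} and a fixed cutoff to $g-g_0$. Then the
extension tends to $g_0$ in $C^3$ as $g$ tends to $g_0|_D$ in~$C^3$.
Put $M=(\HH^n,g)$. From now on $D$ carries the metric $g$, and ``close''
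refers to the $C^3$ topology.

We take $g$ so close to $g_0$ that $M$ has negative curvature and
$d_M(o,x)\le 2R$ for all $x\in B$. Thus $M$ is a Cartan--Hadamard manifold.
A geodesic that leaves $B$ continues as a hyperbolic geodesic and never
returns, so $B$ is convex in~$M$.

Let us call a compact Riemannian $n$-manifold $N$ a \emph{competitor} if
$\pd N=\pd D$ and $d_N\ge d_M$ on $\pd D\times\pd D$. Since $d_D\ge d_M$, this
includes all manifolds allowed in Definition \ref{d:filling}. (If $N$ is
disconnected, distances between its components are infinite.)

\begin{proposition}\label{p:main}
For all $g$ sufficiently close to $g_0$ the following holds. For every
competitor $N$ there are an open set $\Omega\subset\inter N$ and a locally
Lipschitz surjection $P\colon\Omega\to\inter D$ with these properties.

1. The Jacobian $JP=|\det dP|$ is at most $1$ almost everywhere.

2. If $JP=1$ almost everywhere, then $P$, extended by the identity on $\pd N$,
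is a 1-Lipschitz map from $(\Omega\cup\pd N,d_N)$ to~$M$.
\end{proposition}

For the case of equality we need a well-known fact,
cf.\ \cite[Lemma 9.1]{BI10}. We include a proof.

\begin{lemma}\label{l:isometry}
Let $N$ be a competitor with $\vol N=\vol D$. Let $P\colon N\to M$ be a
1-Lipschitz map which is the identity on $\pd N$ and has image~$D$.
Then $P$ is an isometry from $N$ to~$D$.
\end{lemma}

\begin{proof}
The map $P$ does not increase volumes. Hence for every open $U\subset N$,
$$
 \vol P(U)\ge\vol D-\vol P(N\setminus U)\ge\vol N-\vol(N\setminus U)=\vol U .
$$
Fix $\delta\in(0,1)$ and a compact set $Q\subset\inter N$. We claim that for all
sufficiently small $r>0$ and all $y,y'\in Q$,
$$
 d_N(y,y')\ge 2r\quad\Longrightarrow\quad d_M(P(y),P(y'))>2(1-\delta)r .
$$
Indeed, the open $r$-balls about $y$ and $y'$ are disjoint. Their union $U$ has
volume $(2+o(1))\omega_nr^n$, where $\omega_n$ is the volume of the Euclidean
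unit ball. The set $P(U)$ is covered by the $r$-balls about $P(y)$ and $P(y')$.
If the conclusion failed, these two balls would share a ball of radius
$\delta r$. This would give $\vol P(U)\le(2-\delta^n+o(1))\omega_nr^n<\vol U$,
a contradiction.

The claim shows that $P$ is injective on $\inter N$ and preserves the lengths of
curves there. By invariance of domain, $P(\inter N)$ is open in $M$ and so lies
in $\inter D$. Thus $P\colon N\to D$ is a continuous bijection, hence a
homeomorphism. Distances between interior points of $N$ or $D$ can be computed
with interior curves, so $P$ carries $d_N$ to~$d_D$. It is smooth in the
interior by the Myers--Steenrod theorem, and near $\pd N$ it is the identity in
boundary normal coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:filling}]
Let $N$ be a competitor. By Proposition \ref{p:main} and the area formula,
$$
 \vol D\le\int_\Omega JP\le\vol\Omega\le\vol N .
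$$
Suppose that $\vol N=\vol D$. Then $JP=1$ almost everywhere, and $\Omega$ has
full measure, so it is dense in~$N$. By the second assertion of the
proposition, $P$ extends to a 1-Lipschitz map $N\to M$ which is the identity on
$\pd N$. Its image is the closure of $\inter D$, and Lemma \ref{l:isometry} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
We use the following result of Croke \cite[\S1 and Lemma 5.1]{Croke}.
\emph{Let $D$ be a compact region in a complete simply connected manifold of
negative curvature. If a compact connected Riemannian manifold $N$ has
$\pd N=\pd D$ and $d_N=d_D$ on $\pd D\times\pd D$, then $\vol N=\vol D$.}
(Croke proves this under his ``strong geodesic minimizing'' condition, which
depends only on the boundary distances and holds for such regions. For
strictly convex $D$ it is the classical consequence of Santal\'o's formula.)
So a manifold with the same boundary distances as $D$ falls under the
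equality case of Theorem \ref{t:filling}.
\end{proof}

\section{General computations}\label{s:general}

This section concerns $M$ alone. It contains everything that we need to know
about the metric~$g$.

\subsection{Set-up and notation}

Let $S$ be the ideal boundary of $\HH^n$, and let $ds$ be the visual probability
measure on $S$ seen from $o$ in the metric~$g_0$. Every ray of $M$ is eventually
a hyperbolic ray, and $g$ is bi-Lipschitz to~$g_0$. So $S$ is also the ideal
boundary of~$M$.

For $s\in S$, let $b_s$ be the Busemann function of $M$ at $s$, normalized by
$b_s(o)=0$, and let $v_s=\grad b_s$. Recall (see \cite[\S3]{BGS}) that $v_s$ is
the unit vector field whose trajectories are the geodesics coming from~$s$.
Since any two points lie on a common geodesic, we have
\begin{equation}\label{e:dist}
 d_M(x,x')=\max_{s\in S}|b_s(x)-b_s(x')| .
\end{equation}
In particular, $|b_s|\le 2R$ on~$B$. We denote by $UTB$ the unit tangent bundle
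of $M$ over~$B$.

\begin{lemma}\label{l:smooth}
If $g$ is sufficiently close to $g_0$, then $(x,s)\mapsto v_s(x)$ is a
diffeomorphism from $B\times S$ to $UTB$. As $g\to g_0$ in $C^3$, it converges
in $C^2$ to the corresponding map for~$g_0$.
\end{lemma}

\begin{proof}
The inverse map sends $w\in UT_xM$ to $(x,\alpha(w))$, where $\alpha(w)\in S$ is
the backward endpoint of the geodesic tangent to~$w$. Let $\alpha_0$ be the same
map for~$g_0$, and let $\varphi_t$ be the geodesic flow of~$g$. A geodesic
starting in $B$ has left $B$ for good by the time $T=4R+1$. Hence
$\alpha=\alpha_0\circ\varphi_{-T}$ on $UTB$, and $\alpha$ is smooth.

The geodesic equation involves only $g$ and its first derivatives. So, as
$g\to g_0$ in $C^3$, the map $\varphi_{-T}$ converges in $C^2$ on compact sets to
its hyperbolic counterpart. Identifying the unit tangent bundles of $g$ and $g_0$
by rescaling, we get $\alpha\to\alpha_0$ in $C^2$ on $UTB$. The map $\alpha_0$ is
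a diffeomorphism on every fiber. Therefore so is $\alpha$ for $g$ close to $g_0$,
and the inverse maps converge in $C^2$ as well.
\end{proof}

It follows that $b_s(x)$ is smooth on $B\times S$. For $x\in B$, let $\mu_x$ be
the probability measure on $S$ that corresponds to the uniform measure on
$UT_xM$ under $s\mapsto v_s(x)$. Then
$$
 d\mu_x(s)=\lambda_s(x)\,ds,
$$
where $\lambda_s(x)$ is the Jacobian of this map, a smooth positive function on
$B\times S$. By the symmetry of the sphere,
\begin{equation}\label{e:isotropy}
 \int_S v_s(x)\otimes v_s(x)\,d\mu_x(s)=\frac1n\,I .
\end{equation}

\subsection{A trace-free operator}

Define a field of operators on $B$ by
$$
 K_s=\lambda_s^{-1}\,\nabla(\lambda_sv_s).
$$
The first assertion of the next lemma is the identity behind the minimal
surface computation in \cite[\S3]{BI13}, and the argument for it comes from there.

\begin{lemma}\label{l:K}
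1. $\trace K_s=0$ on $B$ for all $s\in S$.

2. Given $\ep>0$, for all $g$ sufficiently close to $g_0$ we have
\begin{equation}\label{e:K}
 \|K_s-(I-n\,v_s\otimes v_s)\|\le\ep\qquad\text{on $B$, for all $s\in S$.}
\end{equation}
\end{lemma}

\begin{proof}
1. The diffeomorphism of Lemma \ref{l:smooth} takes the vector field $(v_s(x),0)$
on $B\times S$ to the generator of the geodesic flow. It takes the measure
$\lambda_s(x)\,d\vol(x)\,ds$ to the Liouville measure, which this flow preserves.
Hence $\dv(\lambda_sv_s)=0$.

2. For $g=g_0$ we have $\nabla v_s=I-v_s\otimes v_s$, since horospheres have
principal curvatures~1. Also $\lambda_s=e^{-(n-1)b_s}$, the Poisson kernel.
So in this case $K_s=I-n\,v_s\otimes v_s$. By Lemma \ref{l:smooth}, as $g\to g_0$
the field $v_s(x)$ converges in $C^2(B\times S)$, and therefore $\lambda_s(x)$
converges in $C^1(B\times S)$. Hence $K_s$ converges uniformly.
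\end{proof}

\section{The construction}\label{s:construction}

Let $\ep\in(0,1]$, and assume that \eqref{e:K} holds. We will require $\ep$ to be
small a few times, always in terms of $n$ and $R$ only. The constants $c$ and $C$
do not depend on $\ep$, $g$ or the competitor. So $\ep$ can be fixed first, and
Lemma \ref{l:K} then provides a neighborhood of $g_0$ that serves all competitors.

Let $N$ be a competitor. Following McShane \cite{McShane}, for $y\in N$ and
$s\in S$ put
$$
 f_s(y)=\min\Big\{2R,\ \min_{z\in\pd D}\big(b_s(z)+d_N(z,y)\big)\Big\}.
$$
This function is continuous in $(y,s)$, is 1-Lipschitz in $y$, and satisfies
$|f_s|\le 2R$. Since $d_N\ge d_M$ on the boundary, we have $f_s=b_s$ on $\pd D$.

Next we introduce the weight. For $p,q\in[-2R,2R]$ write $u=p-q$ and define
$$
 \psi(p,q)=e^{nu}-1+\ep\,p\,u^2 .
$$
Its partial derivatives are $\psi_p=ne^{nu}+2\ep pu+\ep u^2$ and
$\psi_q=-ne^{nu}-2\ep pu$. Therefore, if $\ep$ is small,
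\begin{gather}
 c\le-\psi_q\le C,\qquad |\psi|\le C|u|, \label{e:psi1}\\
 \psi_p+\psi_q=\ep u^2, \label{e:psi2}\\
 |\psi_p-n\psi-n|=\ep\,|u|\,|2p+u-npu|\le C\ep|u| . \label{e:psi3}
\end{gather}

\begin{definition}
For $y\in N$, let $W_y$ be the vector field on $B$ given by
$$
 W_y(x)=\int_S\psi\big(b_s(x),f_s(y)\big)\,\lambda_s(x)\,v_s(x)\,ds .
$$
\end{definition}

This field is smooth in $x$ and, together with its derivatives in $x$, is
continuous in $(x,y)$. By \eqref{e:psi1},
\begin{equation}\label{e:lip}
 |W_y(x)-W_{y'}(x)|\le C\,d_N(y,y'),\qquad\text{and}\qquad
 W_z(z)=0\ \text{ for }z\in\pd D .
\end{equation}

For $x\in B$ and $y\in N$ we set
$$
 A=\nabla W_y(x),\qquad m=\frac1n\int_S(-\psi_q)\,d\mu_x,\qquad
 h=\Big(\int_S u^2\,d\mu_x\Big)^{1/2}.
$$
Here and below, $u$, $\psi$ and the derivatives of $\psi$ are evaluated at
$(p,q)=(b_s(x),f_s(y))$ when they appear under an integral. Note that
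$c\le m\le C$ and $h\le 4R$.

The following lemma is the heart of the proof.

\begin{lemma}\label{l:A}
For all $x\in B$ and $y\in N$ we have $A=aI+Z$, where
$$
 a=m+\frac{\ep h^2}{n},\qquad \trace Z=0,\qquad \|Z\|\le C\ep h .
$$
\end{lemma}

\begin{proof}
Differentiation under the integral sign gives
\begin{equation}\label{e:A}
 A=\int_S\big(\psi_p\,v_s\otimes v_s+\psi\,K_s\big)\,d\mu_x .
\end{equation}
Since $|v_s|=1$ and $\trace K_s=0$, it follows from \eqref{e:psi2} that
$$
 \trace A=\int_S\psi_p\,d\mu_x=nm+\ep h^2=na .
$$
Thus $Z=A-aI$ is the trace-free part of~$A$. To estimate it, write the integrand
in \eqref{e:A} as
$$
 n\,v_s\otimes v_s+\psi I
 +(\psi_p-n\psi-n)\,v_s\otimes v_s+\psi\,(K_s-I+n\,v_s\otimes v_s).
$$
By \eqref{e:isotropy}, the first two terms integrate to a scalar operator, which
does not contribute to~$Z$. By \eqref{e:psi3}, \eqref{e:psi1} and \eqref{e:K}, the
last two have norm at most $C\ep|u|$. Hence
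$\|Z\|\le C\ep\int_S|u|\,d\mu_x\le C\ep h$.
\end{proof}

In particular, if $\ep$ is small, then $\la A\xi,\xi\ra\ge c|\xi|^2$ for all
vectors~$\xi$. We can now define the map. Let $\Omega$ be the set of all $y\in N$
such that $W_y$ vanishes at some point of $\inter D$, and denote this point
by~$P(y)$.

\begin{lemma}\label{l:P}
The set $\Omega$ is open and disjoint from $\pd N$. The map
$P\colon\Omega\to\inter D$ is well defined, Lipschitz and surjective.
\end{lemma}

\begin{proof}
Suppose that $W_y(x')=0$ for some $x'\in B$, and let $x\in B\setminus\{x'\}$. The
unit-speed geodesic $\gamma$ from $x'$ to $x$ stays in $B$, and
$\frac d{dt}\la W_y,\dot\gamma\ra=\la A\dot\gamma,\dot\gamma\ra\ge c$ along it.
Hence
\begin{equation}\label{e:monotone}
 \la W_y(x),\nu_x(x')\ra\ge c\,d_M(x,x'),
\end{equation}
where $\nu_x(x')=-\exp_x^{-1}(x')/|\exp_x^{-1}(x')|$ is the unit vector at $x$
that points away from~$x'$.

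So $W_y$ has at most one zero in $B$, and $P$ is well defined. For $z\in\pd N$
this zero is $z$ itself, so $z\notin\Omega$. Since $A$ is invertible, $\Omega$ is
open by the implicit function theorem with a continuous parameter.
For $y,y'\in\Omega$, the inequalities \eqref{e:monotone} and \eqref{e:lip} give
$$
 c\,d_M(P(y),P(y'))\le|W_y(P(y'))|=|W_y(P(y'))-W_{y'}(P(y'))|\le C\,d_N(y,y').
$$

Finally, let $x\in\inter D$, and suppose that $W_y(x)\ne0$ for all $y\in N$. Then
$\theta(y)=W_y(x)/|W_y(x)|$ is a continuous map from $N$ to the sphere $UT_xM$.
Its restriction to $\pd N$ therefore has degree $0$ modulo~2. On the other hand,
\eqref{e:monotone} shows that $\la\theta(z),\nu_x(z)\ra>0$ for all $z\in\pd D$.
So this restriction is homotopic to $\nu_x|_{\pd D}$. The latter has degree $1$
modulo~2, because $\exp_x^{-1}(D)$ is a compact region with the origin in its
interior. This contradiction proves that $P$ is surjective.
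\end{proof}

\section{Estimating the Jacobian}\label{s:jacobian}

In this section $y\in\Omega$, and $A$, $m$, $h$ are taken at the pair $(x,y)$
with $x=P(y)$.

\begin{proposition}\label{p:jacobian}
If $\ep$ is sufficiently small, then $JP(y)\le 1-c\,\ep h^2$ for almost all
$y\in\Omega$.
\end{proposition}

\begin{proof}
By the theorems of Rademacher and Fubini, almost every $y\in\Omega$ has the
following property: $P$ is differentiable at $y$, and $f_s$ is differentiable at
$y$ for almost all~$s$. At such a point we differentiate the identity
$W_y(P(y))=0$. This can be done under the integral sign, because the integrand is
Lipschitz near $y$, uniformly in~$s$. We get $A\circ d_yP=E$, where
$E\colon T_yN\to T_xM$ is given by
$$
 E(\eta)=\int_S(-\psi_q)\,d_yf_s(\eta)\,v_s(x)\,d\mu_x(s).
$$

First we bound $|\det E|$ from above. Choose orthonormal bases $(\eta_i)$ of
$T_yN$ and $(\xi_i)$ of $T_xM$ such that $E(\eta_i)=\sigma_i\xi_i$ with
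$\sigma_i\ge0$. Since $|d_yf_s|\le1$, $|v_s|=1$ and $-\psi_q>0$, the
Cauchy--Schwarz inequality in $\R^n$ yields
$$
 \sum_{i=1}^n\sigma_i
 =\int_S(-\psi_q)\sum_{i=1}^n d_yf_s(\eta_i)\,\la v_s,\xi_i\ra\,d\mu_x
 \le\int_S(-\psi_q)\,d\mu_x=nm .
$$
By the inequality of arithmetic and geometric means, $|\det E|\le m^n$.

Now we bound $\det A$ from below, using Lemma \ref{l:A}. In the expansion of
$\det(aI+Z)$ in powers of $Z$, the linear term $a^{n-1}\trace Z$ vanishes. Both
$a$ and $\|Z\|$ are at most $C$, so
$$
 \det A\ge a^n-C\|Z\|^2\ge m^n+m^{n-1}\ep h^2-C\ep^2h^2 .
$$
Since $c\le m\le C$, for small $\ep$ this gives $\det A\ge m^n(1+c\,\ep h^2)$.
As $h$ is bounded, we conclude that
$$
 JP(y)=\frac{|\det E|}{\det A}\le\frac1{1+c\,\ep h^2}\le 1-c'\ep h^2
$$
for some $c'=c'(n,R)>0$.
\end{proof}

We can now finish the proof of Proposition \ref{p:main}. Fix $\ep=\ep(n,R)$ small
enough for Sections \ref{s:construction} and~\ref{s:jacobian}, and let $g$ be so
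close to $g_0$ that Lemma \ref{l:smooth} and \eqref{e:K} hold. Lemma \ref{l:P}
provides $\Omega$ and $P$, and Proposition \ref{p:jacobian} gives the first assertion.

Suppose that $JP=1$ almost everywhere. Then $h=0$ almost everywhere on $\Omega$,
hence everywhere by continuity. The measures $\mu_x$ have positive densities, and
$b_s$ and $f_s$ are continuous in $s$. Therefore
$$
 b_s(P(y))=f_s(y)\qquad\text{for all $s\in S$ and $y\in\Omega$.}
$$
The same identity holds on $\pd N$ if $P$ is extended there by the identity map.
By \eqref{e:dist}, for all $y,y'\in\Omega\cup\pd N$ we obtain
$$
 d_M(P(y),P(y'))=\max_{s\in S}|f_s(y)-f_s(y')|\le d_N(y,y').
$$
This is the second assertion. Proposition \ref{p:main}, and with it
Theorems \ref{t:filling} and \ref{t:rigid}, are proved.

\end{document}
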